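# Loop spaces of highly connected Poincaré complexes via a pullback of two spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beben and Wu classified the loop spaces of $(2m-2)$-connected $(4m-1)$-dimensional Poincaré complexes at odd primes, and integrally when the middle homology is finite of odd order. We give a short, self-contained proof that does not compute the homology of any loop space. The key fact is that, in a three-cell Poincaré complex, the homotopy pullback of the bottom sphere and a suitable second sphere is a point or a sphere.

## 1. Introduction

Throughout, $n=2m\ge 4$, and $M,M'$ are $(n-2)$-connected finite orientable Poincaré complexes of dimension $2n-1$, for example closed manifolds. Coefficients are integral unless shown. We write $\beta_r$ for the $r$-th mod $p$ Bockstein, the differential on the $r$-th page of the Bockstein spectral sequence.

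We prove the main theorem of Beben and Wu [BW, Theorem 1.1], which they state for $m>2$.

**Theorem 1.** *For a prime $p$, consider the condition*
$$\beta_r\big(H^{n-1}(M;\mathbb F_p)\big)\cong\beta_r\big(H^{n-1}(M';\mathbb F_p)\big)\quad\text{for all } r\ge1. \tag{$*_p$}$$

*(i) Let $p$ be odd. Then $\Omega M_{(p)}\simeq\Omega M'_{(p)}$ if and only if $(*_p)$ holds and $H^{n-1}(M;\mathbb Q)\cong H^{n-1}(M';\mathbb Q)$.*

*(ii) Suppose that $H^{n-1}(-;\mathbb F_2)$ and $H^{n-1}(-;\mathbb Q)$ vanish for both $M$ and $M'$. Then $\Omega M\simeq\Omega M'$ if and only if $(*_p)$ holds for every odd prime $p$.*

This follows from an explicit decomposition, for which we need some notation.

- For $k\ge0$, let $P(k)=S^{n-1}\cup_k e^n$. Thus $P(0)=S^{n-1}\vee S^n$. We put $\mathbb Z/0=\mathbb Z$.
- For $B=\bigoplus_j\mathbb Z/k_j$, let $P(B)=\bigvee_jP(k_j)$. This is the wedge of a Moore space for $B$ with $\operatorname{rank}B$ copies of $S^n$, so its homotopy type depends only on $B$.
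- $S^{n-1}\{k\}$ is the homotopy fibre of the degree $k$ self-map of $S^{n-1}$.
- $J\rtimes Y=(J\times Y)/(*\times Y)$.

**Theorem 2.** *Suppose that $A=H_{n-1}(M)$ is infinite, or finite of odd order. Let $k=0$ in the first case, and let $k$ be the exponent of $A$ in the second. Write $A\cong\mathbb Z/k\oplus B$, and put*
$$J=P(B),\qquad Y=\begin{cases}\Omega S^{n-1}\times\Omega S^n,&k=0,\\ S^{n-1}\{k\}\times\Omega S^{2n-1},&k>0.\end{cases}$$
*Then $\Omega M\simeq Y\times\Omega(J\rtimes Y)$. In particular, for fixed $n$ the homotopy type of $\Omega M$ depends only on $A$.*

### Previous work

Beben and Wu [BW] map $M$ to a three-cell complex $V$, decompose $\Omega V$, and identify the fibre of $M\to V$. Their proof rests on a long spectral sequence computation of the Pontryagin algebra $H_*(\Omega M;\mathbb F_p)$.

For infinite $A$, the integral decomposition is due to Basu [Bas] and to Beben and Theriault [BT]. See [ST, H] for generalizations.

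For $A$ of odd order, the simplest earlier proof we know is that of Huang and Theriault [HT], who also cover $m=2$. They identify the fibre by a general theorem from [BT], so they need loop homology only for $V$. For $A=\mathbb Z/p^r$, their analysis of $\Omega V$ uses two Serre spectral sequence calculations, an Adams–Hilton model, a Bockstein calculation of a Hurewicz image, the homology of $S^{n-1}\{p^r\}$, and a separate argument for $m=2$. General $A$ is treated afterwards.

As explained in [HT, §3], earlier work of Selick decomposes $\Omega V$ for $A=\mathbb Z/p^r$ without homology calculations. That method is $p$-local, since it needs an $H$-structure on $S^{n-1}$. Huang and Theriault also note that it does not control the map $S^{2n-1}\to V$ well enough for their purposes.

### What is new

The statements above are known, and our contribution is the proof. The new step is Proposition 5, which replaces the whole analysis of $\Omega V$ by a recurrence for the Betti numbers of a pullback. It gives both the homotopy type of $\Omega V$ and a section of $\Omega M\to\Omega V$. It applies to any map $S^{2n-1}\to M$ of degree $k>0$, and the same argument covers infinite $A$ and $m=2$. All maps are constructed integrally, so there are no primes to reassemble. No Pontryagin algebra, chain model or $H$-structure on a sphere is used.

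We keep Beben and Wu's reduction to three cells. Lemma 4 follows from a special case of Barratt's exponent theorem [Bar], and Lemma 7 is due to Beben and Theriault [BT]. We prove both here.

Beyond elementary homotopy theory, we use only the following textbook facts (see [W]).

1. The cohomology Serre spectral sequence exists for pairs, and is natural and multiplicative.
2. A Moore space $K$ with $H_{n-1}(K)=A$, where $n\geq4$, has $\pi_n(K)\cong A\otimes\mathbb Z/2$.
3. (Hilton–Milnor.) For a connected complex $X$, the group $\pi_j(\Sigma X\vee\Sigma X\vee\Sigma X)$ is the direct sum of the subgroups $w_*\pi_j(\Sigma X^{\wedge|w|})$. Here $w$ runs over the basic Whitehead products of the three inclusions, and $|w|$ is the length of $w$.

## 2. A three-cell quotient

By Poincaré duality, $H^n(M)\cong A$, and the only possibly nonzero reduced homology groups of $M$ are
$$H_{n-1}(M)=A,\qquad H_n(M)\cong\operatorname{Hom}(A,\mathbb Z),\qquad H_{2n-1}(M)=\mathbb Z.$$
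The Hurewicz map is bijective in degree $n-1$ and onto in degree $n$. Hence any decompositions of $A$ and $H_n(M)$ into cyclic summands are realized by a map $P(A)\to M$ that is a homology isomorphism below degree $2n-1$. The relative Hurewicz theorem then gives
$$M\simeq P(A)\cup_f e^{2n-1}. \tag{1}$$

Until the end of Section 5 we use the hypotheses and notation of Theorem 2. We assume $A\neq0$, since otherwise $M\simeq S^{2n-1}$ and there is nothing to prove.

**Lemma 3.** *We may take $M=(P(k)\vee J)\cup_fe^{2n-1}$ in such a way that the quotient*
$$V=M/J=P(k)\cup e^{2n-1}$$
*has classes $x\in H^{n-1}(V;\mathbb Z/k)$ and $y\in H^n(V)$ whose product generates $H^{2n-1}(V;\mathbb Z/k)=\mathbb Z/k$.*

*Proof.* We first find such classes on $M$. Write $\langle\,\cdot\,\rangle$ for evaluation on the fundamental class. We have $H^{n-1}(M;\mathbb Z/k)=\operatorname{Hom}(A,\mathbb Z/k)$, and $\langle xy\rangle$ is the value of $x$ on the Poincaré dual of $y$. Since $A$ maps onto $\mathbb Z/k$, there are $x,y$ with $\langle xy\rangle=1$.

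When $k>0$ we choose them more carefully, using the classical linking form. The Bockstein $\beta\colon H^{n-1}(M;\mathbb Z/k)\to H^n(M)$ is onto because $kA=0$. So the bilinear form $\lambda(u,v)=\langle u\,\beta v\rangle$ takes the value $1$. This form is symmetric: $uv$ lies in $H^{2n-2}(M;\mathbb Z/k)=0$, and since $n$ is even the derivation rule gives $0=v\,\beta u-u\,\beta v$. As $k$ is odd and
$$2\lambda(u,v)=\lambda(u+v,u+v)-\lambda(u,u)-\lambda(v,v),$$
for each prime $p\mid k$ there is an $x_p$ with $\lambda(x_p,x_p)\not\equiv0\pmod p$. By the Chinese remainder theorem, choose $x$ congruent to $x_p$ modulo $p$ for every such $p$. Put $y=\beta x$. Then $\langle xy\rangle$ is a unit.

In both cases $x\colon A\to\mathbb Z/k$ is onto. It splits because $A$ is a $\mathbb Z/k$-module, so $A=\mathbb Z/k\oplus\ker x$ with $\ker x\cong B$. If $k=0$, then likewise $H_n(M)=\mathbb Z\oplus\ker y$. Use these decompositions in (1), with $J$ carrying the kernels.

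Then $x|_J=0$. If $k>0$, it follows that $y|_J=0$. If $k=0$, then $y|_J$ is a torsion class. In that case we replace $y$ by its first component in $H^n(M)=H^n(P(0))\oplus H^n(J)$, which does not change the integer $\langle xy\rangle$. Now $x$ and $y$ vanish on $J$, so they come from $V$. Finally, $M\to V$ induces an isomorphism on $H^{2n-1}(-;\mathbb Z/k)$. ∎

Write $q\colon M\to V$ for the quotient map. Write $S=S^{n-1}$ for the bottom sphere of $P(k)$, viewed in either $M$ or $V$.

## 3. The second sphere

**Lemma 4.** *If $k>0$, there is a map $S^{2n-1}\to M$ of degree $k$.*

*Proof.* Let $K=P(A)$. It is a Moore space and the suspension of an $(n-3)$-connected complex. In the exact sequence
$$\pi_{2n-1}(M)\to\pi_{2n-1}(M,K)=\mathbb Z\to\pi_{2n-2}(K),$$
the first map is the degree and the second sends $1$ to $f$. So we must show that $kf=0$.

For $a\ge0$, let $[a]\colon K\to K$ be the sum of $a$ copies of the identity, and put $\varphi(a)=[a]\circ f$. Since $\dim K=n$ and $\pi_n(K)=A\otimes\mathbb Z/2=0$, a self-map of $K$ is determined up to homotopy by its effect on $\pi_{n-1}$. Hence $\varphi(a+k)=\varphi(a)$.

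By the Hilton–Milnor theorem, $\pi_{2n-2}(K\vee K\vee K)$ is generated by classes from the three subwedges $K\vee K$. Indeed, products of length at least three have $(3n-6)$-connected domains, and $2n-2\le3n-6$. Apply this to $f$ followed by the pinch map $K\to K\vee K\vee K$, and then compose with $([a],[b],[c])\colon K\vee K\vee K\to K$. This expresses $\varphi(a+b+c)$ as a sum of three functions, each independent of one of $a,b,c$.

Taking a difference in each variable shows that the third difference of $\varphi$ vanishes. Since $\varphi(0)=0$ and $\varphi(1)=f$, we get
$$\varphi(a)=af+\binom a2h$$
for some $h$. Periodicity gives $f=\varphi(k+1)-\varphi(k)=f+kh$, so $kh=0$. Since $k$ is odd, it divides $\binom k2$. Therefore $0=\varphi(k)=kf$. ∎

Define $g\colon S^d\to M$ as follows.

- If $k=0$, let $d=n$ and let $g$ be the inclusion $S^n\subset P(0)\subset M$.
- If $k>0$, let $d=2n-1$ and let $g$ be any map of degree $k$.

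## 4. The pullback of the two spheres

**Proposition 5.** *The homotopy pullback $Q$ of*
$$S\hookrightarrow V\xleftarrow{\ qg\ }S^d$$
*is contractible if $k=0$, and is homotopy equivalent to $S^{n-1}$ if $k>0$.*

*Proof.* Replace $qg$ by a fibration $\pi\colon W\to V$ with fibre $G$. Thus $W\simeq S^d$ and $Q=\pi^{-1}(S)$. Since $V$ is a $2$-connected finite complex, $G$ and $Q$ are simply connected and of finite type. By the universal coefficient and Whitehead theorems, it suffices to show, for each prime $p$, that the numbers $b_j=\dim H^j(Q;\mathbb F_p)$ are those of a point or of $S^{n-1}$ respectively.

If $p\nmid k$, then $k>0$ and $\pi$ is a mod $p$ homology isomorphism. So $G$ is mod $p$ acyclic, and $Q$ has the mod $p$ homology of $S$. From now on let $p\mid k$. For $k=0$ this allows every prime.

*Step 1: the map $H^d(W,Q)\to H^d(W)=\mathbb Z$ is onto.*

Lift $y$ to $\tilde y\in H^n(V,S)$. If $k=0$, then $y$ generates $H^n(V)$, so $\pi^*\tilde y$ maps to a generator of $H^n(W)$.

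If $k>0$, let $z$ generate $H^{2n-1}(V,S)=H^{2n-1}(V)$. By Lemma 3, the reduction of $z$ modulo $k$ is a multiple of $x\tilde y$. But $\pi^*x$ lies in $H^{n-1}(W;\mathbb Z/k)=0$. Hence $\pi^*z$ reduces to zero modulo $k$, which means that
$$\pi^*z=kw\quad\text{for some } w\in H^{2n-1}(W,Q).$$
Since $g$ has degree $k$, the image of $\pi^*z$ in $H^{2n-1}(W)$ is $k$ times a generator. So $w$ maps to a generator.

For the rest of the proof, coefficients are in $\mathbb F_p$. Since $W\simeq S^d$, Step 1 gives short exact sequences
$$0\to H^j(Q)\to H^{j+1}(W,Q)\to H^{j+1}(W)\to0\qquad(j>0). \tag{2}$$

*Step 2: $\dim H^j(W,Q)=b_{j-n}$ for all $j$.*

By Lemma 3, $H^*(V)$ has basis $1,x,y,xy$. So $H^*(V,S)$ has basis $y,xy$, and $H^*(S)$ has basis $1,x$. Compare the Serre spectral sequences of $(W,Q)$, $W$ and $Q$ over $(V,S)$, $V$ and $S$. Their nonzero columns are among $0,n-1,n,2n-1$, so $E_2=E_{n-1}$ in all three. Let
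$$R=\big(H^*(V)\otimes H^*(G),\,d_{n-1}\big)$$
be this page for $W$. It is a differential graded algebra, and $y$ is a cycle because it comes from the base. By naturality, the page for $(W,Q)$ is the subcomplex $yR$, and the page for $Q$ is the quotient $R/yR$. Multiplication by $y$ is an isomorphism of complexes
$$R/yR\xrightarrow{\ \cong\ }yR$$
that raises degree by $n$. The spectral sequences for $(W,Q)$ and $Q$ each have just two columns, at distance $n-1$, so neither has any further differentials. This proves Step 2.

*Step 3: the recurrence.*

We have $b_0=1$ and $b_j=0$ for $j<0$. By (2) and Step 2, for $j>0$,
$$b_j=\begin{cases}b_{j-(n-1)}-1,&j=d-1,\\ b_{j-(n-1)},&j\ne d-1.\end{cases}$$
If $d=n$, this gives $b_j=0$ for all $j>0$. If $d=2n-1$, it gives $b_{n-1}=1$ and $b_j=0$ for all other $j>0$. ∎

**Corollary 6.** *There is a map $Y\to\Omega M$ whose composite with $\Omega q$ is a homotopy equivalence. Thus $\Omega V\simeq Y$, and $\Omega q$ has a right homotopy inverse.*

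*Proof.* For $X=M$ or $V$, let $Q_X$ be the homotopy pullback of $S\to X\leftarrow S^d$. Its points are triples consisting of a point of each sphere and a path in $X$ between their images. There is a fibration
$$\Omega X\to Q_X\to S\times S^d.$$
The map $q$ induces a map $Q_M\to Q_V\simeq Q$ over $S\times S^d$, which is $\Omega q$ on fibres.

Let $T$ be a point if $k=0$, and let $T=S^{n-1}$ if $k>0$. We construct $t\colon T\to Q_M$ whose composite into $Q_V$ is an equivalence. For $k=0$, the base point will do, by Proposition 5.

For $k>0$, consider the exact sequence
$$\pi_{n-1}(Q_X)\to\pi_{n-1}(S\times S^{2n-1})=\mathbb Z\to\pi_{n-1}(X).$$
Up to sign, the last map is induced by $S\subset X$. Its kernel is therefore $k\mathbb Z$ for both $X=M$ and $X=V$. Choose $t\in\pi_{n-1}(Q_M)$ mapping to $k$. By Proposition 5, $\pi_{n-1}(Q_V)$ is infinite cyclic, so it maps isomorphically onto $k\mathbb Z$. Hence $t$ maps to a generator of $\pi_{n-1}(Q_V)$, and $T\to Q_V$ is an equivalence.

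The projection $T\to S\times S^d$ is the inclusion of the base point if $k=0$. If $k>0$, it has degree $k$ on the first factor and is null-homotopic on the second. In both cases its homotopy fibre is $Y$. Taking homotopy fibres of $T\to Q_M\to Q_V$ over $S\times S^d$ gives maps $Y\to\Omega M\to\Omega V$ whose composite is an equivalence. ∎

## 5. Proof of Theorem 2

Let $F$ be the homotopy fibre of $q$. The right inverse of $\Omega q$ gives
$$\Omega M\simeq\Omega V\times\Omega F. \tag{3}$$
It also makes the connecting map $\partial\colon\Omega V\to F$ null-homotopic, since $\partial\circ\Omega q\simeq*$.

**Lemma 7.** $F\simeq J\rtimes\Omega V$.

*Proof.* Replace $V$ by the mapping cone $M\cup CJ$. Then $F$ is the restriction to $M$ of the path fibration $\mathcal PV\to V$. That fibration is fibre homotopy trivial over the cone $CJ$. A trivialization gives a map of pairs
$$(CJ\times\Omega V,\ J\times\Omega V)\to(\mathcal PV,\ F),$$
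which is a homology isomorphism by excision. Let $\mu\colon J\times\Omega V\to F$ be its restriction. Since $CJ$ and $\mathcal PV$ are contractible, the exact sequences of the two pairs show that $\mu_*$ maps
$$\ker\big(H_*(J\times\Omega V)\to H_*(\Omega V)\big)$$
isomorphically onto $\widetilde H_*(F)$. The quotient map carries this same kernel isomorphically onto $\widetilde H_*(J\rtimes\Omega V)$.

The restriction of $\mu$ to $*\times\Omega V$ factors through $\partial$, so it is null-homotopic. Hence $\mu$ factors up to homotopy through a map $J\rtimes\Omega V\to F$. By the previous paragraph, this map is a homology isomorphism. Both spaces are simply connected, so it is an equivalence. ∎

Combining (3), Lemma 7 and $\Omega V\simeq Y$ gives $\Omega M\simeq Y\times\Omega(J\rtimes Y)$. The group $A$ determines $k$ and the isomorphism class of $B$, so it determines the right-hand side. This proves Theorem 2. ∎

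## 6. Proof of Theorem 1

Put $A=H_{n-1}(M)$ and $A'=H_{n-1}(M')$, now with no restriction on these groups. The dimension of $H^{n-1}(M;\mathbb Q)$ is the rank of $A$. The rank of $\beta_r$ in degree $n-1$ is the number of summands $\mathbb Z/p^r$ in $H^n(M)\cong A$. So the conditions in (i) say exactly that $A_{(p)}\cong A'_{(p)}$.

The hypothesis of (ii) says that $A$ and $A'$ are finite of odd order. Under it, $(*_p)$ holds for all odd $p$ exactly when $A\cong A'$.

Both "only if" statements now follow from $\pi_{n-2}(\Omega M)\cong A$ and its localization. The "if" statement of (ii) follows from Theorem 2.

For the "if" statement of (i), let $A_0\subset A$ be the subgroup of elements of finite order prime to $p$. It is a direct summand, so by (1) we may take
$$M=\big(P(A/A_0)\vee P(A_0)\big)\cup e^{2n-1}.$$
The quotient map $c\colon M\to N=M/P(A_0)$ is a $p$-local equivalence.

The $(n-2)$-connected complex $N$ again satisfies Poincaré duality. Indeed, $c^*$ identifies $H^*(N)$ with a complement to the prime-to-$p$ torsion in $H^*(M)$, and $c_*$ is the quotient of $H_*(M)$ by its prime-to-$p$ torsion. The duality isomorphism $D$ of $M$ matches these torsion subgroups. So cap product with $c_*[M]$, which equals $c_*Dc^*$, is an isomorphism.

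The group $H_{n-1}(N)=A/A_0$ is determined by $A_{(p)}$, and it is either infinite or a finite $p$-group. Since $p$ is odd, Theorem 2 applies to $N$. Construct $N'$ from $M'$ in the same way. If $A_{(p)}\cong A'_{(p)}$, then Theorem 2 gives $\Omega N\simeq\Omega N'$, and therefore
$$\Omega M_{(p)}\simeq\Omega N_{(p)}\simeq\Omega N'_{(p)}\simeq\Omega M'_{(p)}.$$
This proves Theorem 1. ∎
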